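\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\def\kap{\kappa}\def\lam{\lambda}\def\ome{\omega}
\def\alp{\alpha}\def\bet{\beta}\def\del{\delta}
\def\la{\langle}\def\ra{\rangle}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\dom{\operatorname{dom}}\def\tp{\operatorname{tp}}
\def\cf{\operatorname{cf}}\def\Ult{\operatorname{Ult}}
\def\rest{\mathord{\upharpoonright}}\def\cat{{}^\frown}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{Uncountable Gaps without an Extender of Full Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Assume GCH, let $\ome\le\xi<\kap$, and let $\kap$ carry an extender of
length $\lam=\kap^{+\xi+1}$. We show that $\cf\kap=\ome$ and
$2^\kap\ge\lam$ can be forced over every inner model containing
$H(\lam)$, without adding bounded subsets of $\kap$. This applies to the
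ultrapower by the extender itself. It follows that Gitik's lower bounds
for cardinal and ordinal gaps of uncountable cofinality are false as
stated, and that the corresponding equiconsistencies fail.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

What is the consistency strength of a given gap between a singular
cardinal and its power, if GCH holds below that cardinal?

Let $\kap$ be a strong limit cardinal of cofinality $\ome$, with GCH below
it. Theorem 1 of [Git1] asserts that if $\xi<\kap$ is a cardinal of
uncountable cofinality and $2^\kap\ge\kap^{+\xi}$, then the core model $K$
satisfies one of the following:
\begin{itemize}
\item[(i)] $o(\kap)\ge\kap^{+\xi+1}+1$;
\item[(ii)] $o(\alp)\ge\alp^{+\xi+1}+1$ for unboundedly many $\alp<\kap$.
\end{itemize}
Theorems 3, 1.20 and 1.21 there assert the same for certain ordinal
products $\xi$ of such cardinals. Each of (i) and (ii) suffices to force
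the gap, by [Git-Mag] and [Git4], so these statements were taken to
determine its strength. We show that they do not.

Say that $\kap$ {\it carries an extender of length} $\lam$ if there is an
elementary $j:V\to N$ with critical point $\kap$ and $H(\lam)\subseteq N$.
In $K$, for $\lam=\kap^{+\xi+1}$, this is what $o(\kap)\ge\lam+1$
expresses; see [Git1, Remark 1.2].

\head{Theorem 1.}{\sl Assume GCH. Let $\ome\le\xi<\kap$, and suppose that
$\kap$ carries an extender of length $\lam=\kap^{+\xi+1}$. Let $M$ be any
inner model of ZFC with $H(\lam)\subseteq M$. Then $M$ has a set generic
extension with the same bounded subsets of $\kap$ and the same cardinals
up to $\lam$, in which $\cf\kap=\ome$ and $2^\kap\ge\lam$.}

\medskip
The extender need not belong to $M$. Taking its ultrapower for $M$, we
obtain the counterexamples. As in [Git1], $K$ is the core model below a
strong cardinal.

\head{Theorem 2.}{\sl Assume $V=K$. Let $\xi$ be infinite, and suppose
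that some $\alp>\xi$ carries an extender of length $\alp^{+\xi+1}$. Then
in a generic extension of an inner model there is a cardinal $\kap>\xi$ of
cofinality $\ome$ such that GCH holds below $\kap$,
$2^\kap\ge\kap^{+\xi+1}$, and both {\rm (i)} and {\rm (ii)} fail in the
core model of that extension. The extension has the same $V_\kap$ as $V$.}

\medskip
The equiconsistency fails as well. We state this for the first case.

\head{Theorem 3.}{\sl The theory ZFC $+$ GCH $+$ ``some $\kap$ carries an
extender of length $\kap^{+\ome_1+1}$'' proves the consistency of ZFC $+$
``there is a cardinal $\kap$ of cofinality $\ome$, with GCH below it, such
that $2^\kap\ge\kap^{+\ome_1+1}$''.}

\medskip
We do not determine the exact strength of these gaps. Our results show
that it is strictly smaller than the value given in [Git1].

Section 1 introduces a forcing whose conditions are systems of equations.
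It adds a sequence of functions $F_n:\lam\to\lam$ and preserves cardinals.
In Section 2 we read the values of $F_n$ as generators of the extender.
Modulo finite sets of $n$'s, the resulting measures are generic over $M$.
This is enough to run an extender based Prikry forcing, and the three
theorems follow. Section 3 lists the affected cases and some questions.

The idea of concealing an extender by remembering only types of finite
depth, with the depth tending to infinity, is due to Gitik [Git2,3,4]. The
Prikry forcing in Section 2 is a variant of that of Gitik and Magidor
[Git-Mag], presented in the manner of Merimovich [Mer]. The new ingredient
is the forcing of Section 1. It takes the place of the preparation by
systems of submodels in [Git4], and its cardinal preservation is proved in
$V$, with no reference to types.

Theorem 1 needs only basic forcing and elementary embeddings. For
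Theorem 2 we also use that $K$ satisfies GCH and is unchanged by set
forcing. All references to [Git1] are to the arXiv version of 1999.

\section{Forcing with Equations}

Assume GCH. Let $\kap$ be inaccessible and $\ome\le\xi<\kap$. Write
$\kap_\zeta=\kap^{+\zeta}$ and $\lam=\kap_{\xi+1}$. Ordinals below $\lam$
will be called {\it labels}. Those below $\kap$ are {\it constants}. Any
other label $\ell$ has a {\it level}, the $\zeta\le\xi$ with
$|\ell|=\kap_\zeta$.

\head{Definition 1.1.}
A {\it valuation} is a function $v:\lam\to\lam$ which fixes the constants
and maps labels of level $\zeta$ into $\kap_{\zeta+1}$. A {\it table} is a
sequence $f=\la f_\zeta\mid\zeta\le\xi\ra$ of functions
$f_\zeta:\kap_\zeta^{<\ome}\to\kap_{\zeta+1}$.

A {\it system} is a pair $S=(f,\iota)$, where $f$ is a table and $\iota$
is a partial function on the nonconstant labels with
$\iota(\ell)\in|\ell|^{<\ome}$. We put $\dom S=\dom\iota$. The
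{\it equation of $S$ at} a label $\ell\in\dom S$ of level $\zeta$ is
$$v(\ell)=f_\zeta(v\circ\iota(\ell)).$$
A {\it solution} of $S$ is a valuation satisfying all these equations. We
write $S'\vdash S$ if every solution of $S'$ is a solution of $S$.

\medskip
Each equation expresses $v(\ell)$ through constants and labels of lower
level. So every admissible choice of values outside $\dom S$ extends to a
unique solution. Repeated substitution assigns to each label a finite
{\it term}. It is built from constants, symbols for the $f_\zeta$, and
variables for the nonconstant labels outside $\dom S$.

Thus $(f',\iota')\vdash(f,\iota)$ says that every equation of $(f,\iota)$
becomes an identity when labels are replaced by their $\iota'$-terms. Each
of these identities is a first order statement about $f,f'$ in $H(\lam)$,
with parameters from $\kap+1$.

The {\it sum} of systems $S_i=(f^i,\iota^i)$, for $i<\theta\le\kap$, has
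domain $\bigcup_i\dom S_i$. At $\ell$ it has the equation of the first
$S_i$ with $\ell\in\dom S_i$. Formally, we put
$\iota(\ell)=\la i\ra\cat\iota^i(\ell)$ for that $i$, and
$f_\zeta(\la i\ra\cat y)=f^i_\zeta(y)$. Unspecified values of a table are
always $0$.

\head{Lemma 1.2.}{\sl Suppose that $S'\vdash S$.
\begin{itemize}
\item[(a)] $\dom S\subseteq\dom S'$.
\item[(b)] A solution of $S$ which satisfies the equations of $S'$ outside
$\dom S$ is a solution of $S'$. That is, $S+S'\vdash S'$.
\item[(c)] A valuation which satisfies the equations of $S'$ of levels
$\le\zeta$ satisfies those of $S$ of levels $\le\zeta$.
\end{itemize}}

\head{Proof.}
(a) The value at a label outside $\dom S'$ can be varied without changing
values at lower levels.

(b) Let $v$ be the given valuation. Let $v'$ be the solution of $S'$ which
agrees with $v$ outside $\dom S'$. Both solve $S+S'$, whose domain is
$\dom S'$. Hence $v=v'$.

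(c) Recompute the values at levels above $\zeta$ to get a solution of
$S'$.\eop

We shall let $\iota$ depend on Cohen generics. For $\zeta<\xi$, let
$\C_\zeta$ consist of the partial functions of size $\le\kap_\zeta$ from
$\kap_{\zeta+2}\times\kap_{\zeta+1}$ to $\kap_{\zeta+1}$. Let $\C$ be the
full support product of the $\C_\zeta$, with the factors $\C_{<\zeta}$ and
$\C_{>\zeta}$. Write $g_\zeta$ for the generic function of $\C_\zeta$.

A {\it program} is a sequence $P=\la P_\zeta\mid\zeta\le\xi\ra$ in which
$P_\zeta$ is a list of length $<\kap_{\zeta+1}$ of triples $(c,\ell,s)$.
Here $c\in\C_{<\zeta}$, the label $\ell$ has level $\zeta$, and
$s\in\kap_\zeta^{<\ome}$. A generic $g\subseteq\C$ turns $P$ into a
function $\iota$: we put $\iota(\ell)=s$ for the first triple $(c,\ell,s)$
with $c\in g$, if there is one. So for every table $f$, the pair $(f,P)$
names a system. The sum of at most $\kap$ named systems is named by the
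concatenation of their lists, with $i$ prefixed to each $s$ in the $i$-th
list.

\head{Definition 1.3.}
$\P$ consists of the triples $p=(c^p,P^p,f^p)$, where $c^p\in\C$, $P^p$ is
a program and $f^p=\la f^{p,n}\mid n<\ome\ra$ is a sequence of tables. Put
$S^p_n=(f^{p,n},P^p)$. We let $q\le p$ ($q$ is stronger) if $c^q$ extends
$c^p$ and forces that $S^q_n\vdash S^p_n$ for every $n$.

\head{Remark 1.4.}
Fix $P$ and $\ell$. Densely many members of $\C$ either contradict the
first coordinates of all triples for $\ell$, or extend one of them and
contradict all earlier ones. Such a member {\it decides} $\iota(\ell)$.
Every term depends on finitely many of these decisions. It follows that the
relation ``$c$ forces $(f',P')\vdash(f,P)$'' is definable over $H(\lam)$
from $c,P,P'$ and the theory of $(H(\lam),\in,f,f',\alp)_{\alp\le\kap}$.

\head{Lemma 1.5.}{\sl Every decreasing sequence in $\P$ of length at most
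$\kap$ has a lower bound.}

\head{Proof.}
Let $\la p_i\mid i<\theta\ra$ be the sequence. Take the union of the Cohen
parts and, for each $n$, the sum of the systems $S^{p_i}_n$. Let $v$ solve
this sum. We show by induction on $i$ that $v$ solves $S^{p_i}_n$. Let $S$
be the sum of the earlier systems. Then $S^{p_i}_n\vdash S$, the valuation
$v$ solves $S$, and it satisfies the equations of $S^{p_i}_n$ outside
$\dom S$. Apply 1.2(b).\eop

Say that $(c,P)$ {\it evaluates} a set $d$ of labels if $c$ decides the
term of every $\ell\in d$, and these terms have no variables. If
$|d|\le\kap$, then the conditions evaluating $d$ are dense. Indeed, we can
first extend $c$ to decide the terms, and then add by a sum the equation
$v(\ell)=0$ for each variable $\ell$ occurring in them.

Let $G\subseteq\P$ be generic. Its Cohen parts form a generic for $\C$.
Define $F_n(\ell)$ to be the value under $f^{p,n}$ of the term of $\ell$,
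where $p\in G$ evaluates $\{\ell\}$. This is independent of $p$, since any
two members of $G$ have a common extension, whose systems have solutions.
For the same reason,
\begin{equation}
F_n\text{ is a solution of }S^p_n\text{ for all }p\in G\text{ and }n<\ome.
\end{equation}
A program has triples for at most $\kap_\xi$ labels. At any other label of
level $\xi$ we may prescribe a value. So by density,
\begin{equation}
\text{for every }\alp<\lam\text{ there is }\ell_\alp\text{ with }
F_n(\ell_\alp)=\alp\text{ for all }n.
\end{equation}

We now come to the main point of this section.

\head{Theorem 1.6.}{\sl $\P$ preserves all cardinals and cofinalities up
to $\lam$.}

\head{Proof.}
Fix $\zeta<\xi$ and put $\tau=\kap_{\zeta+1}$. Call the levels $\le\zeta$
{\it lower} and the others {\it upper}. Let $\chi$ be large and
$X\prec H(\chi)$, with
$$\P,\tau\in X,\qquad \tau\subseteq X,\qquad |X|=\tau,\qquad
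{}^{<\tau}X\subseteq X.$$
We show that every $p\in\P\cap X$ has an $(X,\P)$-generic extension $p^*$.
It follows that each new set of ordinals of size $\tau$ is covered by an
old one of size $\tau$. Every regular cardinal in $(\kap,\lam)$ is such a
$\tau$, so together with 1.5 this proves the theorem.

Let $\eta=X\cap\tau^+$. Let $\la(P^\alp,h^\alp)\mid\alp<\tau\ra$ list all
pairs in $X$ consisting of a program and an $\ome$-sequence of tables.
Through a pairing function on $\tau$, read each value $g_\zeta(\eta,i)$ as
a pair $\la m,\alp\ra$. The condition $p^*$ will treat this pair as an
instruction: at the upper labels which have no equation yet, run the
program $P^\alp$ with the tables $h^{v(m)}$. The Cohen part of a condition
in $X$ says nothing about these instructions.

Here is the definition. Build a decreasing $\tau$-sequence in
$\C_{>\zeta}\cap X$ which starts with the upper part of $c^p$ and meets
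every dense open subset of $\C_{>\zeta}$ in $X$. Let $c^*$ be its union.
This is the upper Cohen part of $p^*$. At the lower levels $p^*$ is the
same as $p$. At an upper level $\rho$, its list consists of the following
blocks.
\begin{itemize}
\item[(a)] First comes $P^p_\rho$, with each $(c,\ell,s)$ replaced by
$(c,\ell,\la0\ra\cat s)$.
\item[(b)] Then comes one block for each $(i,m,\alp)\in\tau^3$, in
lexicographic order. It is $P^\alp_\rho$, with each $(c,\ell,s)$ replaced
by $(c^+,\ell,\la1,m\ra\cat s)$. Here $c^+$ is $c$ together with the
clause $g_\zeta(\eta,i)=\la m,\alp\ra$. The triple is omitted if $c$
contradicts this clause.
\end{itemize}
The tables at level $\rho$ are
$$f^{p^*,n}_\rho(\la0\ra\cat y)=f^{p,n}_\rho(y),\qquad
f^{p^*,n}_\rho(\la1,\bet\ra\cat y)=h^{\bet,n}_\rho(y)\quad(\bet<\tau).$$
Since $\tau\le\kap_\rho$, this is a condition. Clearly $p^*\le p$.

Let $r\le p^*$ and let $D\in X$ be dense. We must find $q\in D\cap X$
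compatible with $r$. Extending $r$, assume that for some $i_0<\tau$, the
Cohen part $c^r$ specifies $g_\zeta(\eta,i)$ exactly for $i<i_0$. Let the
values be $\la m_i,\alp_i\ra$. Adding equations by a sum, assume also that
every $m_i$ of level $\zeta$ is forced to have an equation in $r$. The
functions $f^{r,n}_\zeta$ have ranges of size at most $\kap_\zeta$. So
there is $\bet_0<\tau$ such that $v(m_i)<\bet_0$ whenever $i<i_0$ and $v$
solves some $S^r_n$.

\head{Claim 1.7.}There is $p'\in X$ with $r\le p'$ such that:
\begin{itemize}
\item[(a)] the lower lists and tables of $p'$ are those of $r$;
\item[(b)] the lower Cohen part of $p'$ is that of $r$ restricted to $X$,
and its upper Cohen part is that of $p$;
\item[(c)] $c^r$ forces that the upper labels with an equation in $p'$ are
exactly those which get one in $p^*$ from the first block or from a block
with $i<i_0$.
\end{itemize}

\head{Proof.}
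Clauses (a) and (b) are part of the definition of $p'$. In the upper lists
of $p^*$, keep only the first block and the blocks $(i,m_i,\alp_i)$ for
$i<i_0$. In forming these blocks, use $c$ in place of $c^+$ and omit no
triples. In the upper tables of $p^*$, keep only the values at
$\la0\ra\cat y$ and at $\la1,\bet\ra\cat y$ for $\bet<\bet_0$.

This $p'$ is defined from fewer than $\tau$ members of $X$, so $p'\in X$.
For the lower lists we use here that $\C_{<\zeta}\subseteq X$. Clause (c)
is clear. Finally, $c^r$ forces that a solution $v$ of $S^r_n$ solves
$S^{p^*}_n$ and has all $v(m_i)<\bet_0$. Such a $v$ solves $S^{p'}_n$.
\hfill$\square$ of the claim.

\medskip
The upper Cohen parts of the members of $D$ below $p'$ are dense below the
upper part of $c^p$. By the choice of $c^*$ and elementarity, there is
$q\in D\cap X$ with $q\le p'$ whose upper Cohen part is contained in
$c^*$.

\head{Claim 1.8.}$q$ and $r$ are compatible.

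\head{Proof.}
By 1.7(b) and the choice of $q$, the union $c^q\cup c^r$ is in $\C$. It
leaves $g_\zeta(\eta,i_0)$ unspecified. Choose $\alp<\tau$ with
$(P^\alp,h^\alp)=(P^q,f^q)$. Choose a label $m$ of level $\zeta$ for which
$P^q$ has no triple. Define a condition $s$ as follows.
\begin{itemize}
\item Its Cohen part is $c^q\cup c^r$ together with
$g_\zeta(\eta,i_0)=\la m,\alp\ra$.
\item Its lower equations are those of $q$, together with $v(m)=\alp$.
\item Its upper equations are those of $r$.
\end{itemize}
Work in a $\C$-generic extension below $c^s$, and let $v$ solve $S^s_n$.
Since $q\le p'$, it follows from 1.2(c) and 1.7(a) that $v$ satisfies the
lower equations of $r$. So $v$ solves $S^r_n$, and therefore also
$S^{p^*}_n$ and $S^{p'}_n$.

Let $\ell$ be an upper label in $\dom S^q_n\setminus\dom S^{p'}_n$. By
1.7(c), the equation of $p^*$ at $\ell$ comes from the block
$(i_0,m,\alp)$. Since $v(m)=\alp$, it says that $v$ satisfies the equation
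of $q$ at $\ell$. Thus $v$ solves $S^{p'}_n$ and satisfies all equations
of $S^q_n$ outside $\dom S^{p'}_n$. By 1.2(b), $v$ solves $S^q_n$. Hence
$s\le q$ and $s\le r$.
\hfill$\square$ of the claim.

\medskip
So $p^*$ is $(X,\P)$-generic.\eop

\section{Forcing over the Inner Model}

Assume now the hypotheses of Theorem 1. Fix $j:V\to N$ with critical point
$\kap$ and $H(\lam)\subseteq N$. Then $N$ computes $\lam=\kap^{+\xi+1}$
correctly, so $j(\kap)>\lam$. Note also that $H(\lam)=H(\lam)^M\in M$.

For a finite tuple $\bar a$ from $H(\lam)$, put
$$U_{\bar a}=\{A\subseteq V_\kap\mid(\kap,\bar a)\in j(A)\}.$$
Let $\tp_0(\bar a)$ be the pair consisting of $U_{\bar a}$ and the theory
of $(H(\lam),\in,\bar a,\alp)_{\alp\le\kap}$. Let
$$\tp_{k+1}(\bar a)=\big(\tp_k(\bar a),\
\{\tp_k(\bar a\cat b)\mid b\in H(\lam)\}\big).$$
The $k$-type of a tuple determines its types of smaller depth and the
$k$-types of its subtuples, taken in any order.

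All these types lie in $V_{\kap+\ome}$, which has size
$\kap^{+\ome}<\lam$. So the sequence of the sets of realized $k$-types
belongs to $M$, and so do the maps between them just mentioned. This is
the only information about $j$ that $M$ will use.

For $\ome$-sequences of tuples, write $a\approx b$ if for each $k$ we have
$\tp_k(a^n)=\tp_k(b^n)$ for all large $n$.

\head{Lemma 2.1.}{\sl If $a\approx b$ and $x\in{}^\ome H(\lam)$, then
there is $y$ with $(a,x)\approx(b,y)$.}

\head{Proof.}
For large $n$, let $k(n)$ be the largest $k\le n$ with
$\tp_k(a^n)=\tp_k(b^n)$. Then $k(n)$ tends to infinity. Choose $y^n$ so
that $(a^n,x^n)$ and $(b^n,y^n)$ have the same $(k(n)-1)$-type.\eop

For $p\in\P$ let $\pi(p)=(c^p,P^p,\la\tp_n(f^{p,n})\mid n<\ome\ra)$. If
$t=\la\tp_n(h^n)\mid n<\ome\ra$ for a sequence of tables $h$, we write
$f\approx t$ for $f\approx h$.

\head{Definition 2.2.}
$\Q$ is the range of $\pi$. We let $(c',P',t')\le(c,P,t)$ if $c'$ extends
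$c$ and there are sequences of tables $f\approx t$ and $f'\approx t'$ such
that, for all large $n$,
$$c'\text{ forces }\ (f'^n,P')\vdash(f^n,P).$$

By 1.4, the displayed relation is computed in $M$ from $\tp_0(f^n,f'^n)$.
So the quantifiers over $f,f'$ can be replaced by a quantifier over
sequences of realized types of pairs. Therefore $(\Q,\le)\in M$. By 2.1,
either witness may be replaced by any $\approx$-equivalent sequence, after
a suitable change of the other. In particular, $\le$ is transitive.

\head{Lemma 2.3.}{\sl $\pi:\P\to\Q$ is a projection.}

\head{Proof.}
It clearly preserves the order. Suppose that $w=(c,P,t)\le\pi(p)$. We may
take $f^p$ as one of the witnesses. Let $h\approx t$ be the other. Let $q$
have Cohen part $c$ and systems $S^q_n=S^p_n+(h^n,P)$. Then $q\le p$. For
large $n$, the condition $c$ forces $(h^n,P)\vdash S^p_n$. By 1.2(b) it
then forces $S^q_n\vdash(h^n,P)$. So $\pi(q)\le w$.\eop

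Let $G\subseteq\P$ be generic over $V$, and let $\bar G$ be the upward
closure of $\pi[G]$. Then $\bar G$ is $\Q$-generic over $V$, and hence
over $M$.

Let $d\in[\lam]^\kap$. A {\it $d$-object} is a partial function from $d$
to $\kap$ of size less than $\kap$. By 1.5, $F_n\rest d\in V$. So we may
define a $\kap$-complete ultrafilter $W_n(d)$ on the $d$-objects by
$$A\in W_n(d)\iff\{\la j(\ell),F_n(\ell)\ra\mid\ell\in d\}\in j(A).$$
It remains a $\kap$-complete ultrafilter in $V[G]$. If $d\subseteq d'$,
restriction to $d$ projects $W_n(d')$ onto $W_n(d)$.

\head{Lemma 2.4.}{\sl The function which assigns to each $d$ the class of
$\la W_n(d)\mid n<\ome\ra$ modulo finite belongs to $M[\bar G]$.}

\head{Proof.}
Enumerate $d$ as $\la\ell_i\mid i<\kap\ra$. Take any
$w=(c,P,t)\in\bar G$ such that $(c,P)$ evaluates $d$. Let
$\theta_i\in V_\kap$ be the term of $\ell_i$. For $(\nu,x)\in V_\kap$ put
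$$\psi(\nu,x)=\{\la\ell_i,\theta_i[x]\ra\mid i<\nu\}$$
whenever this makes sense, and let $\psi$ be empty otherwise. Here
$\theta_i[x]$ is the value of the term with $x$ used as the table. Then
$\psi\in M$, and for every table $f$,
$$j(\psi)(\kap,f)=\{\la j(\ell_i),\theta_i[f]\ra\mid i<\kap\}.$$

Choose $p\in G$ with $\pi(p)\le w$, and take witnesses of the form $f^p$
and $h\approx t$. By (1), for all large $n$ the valuation $F_n$ solves
$(h^n,P)$. So for these $n$ we have $F_n(\ell_i)=\theta_i[h^n]$ for all
$i<\kap$ simultaneously, and $W_n(d)$ is the image of $U_{h^n}$ under
$\psi$. For large $n$, $U_{h^n}$ is the measure recorded in $t_n$. Thus
$M$ computes the required class from any such $w$.\eop

We turn to the Prikry forcing. A {\it background} is a function
$e:d\times\ome\to\kap$ with $d=d_e\in[\lam]^\kap$. Let
$\vec u=\la u_m,\ldots,u_{n-1}\ra$ be a sequence of $d$-objects. Then
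$e*\vec u$ is obtained from $e$ by changing the value at $(\ell,k)$ to
$u_k(\ell)$ whenever the latter is defined.

\head{Definition 2.5.}
$\R$ consists of the triples $(e,m,A)$ such that:
\begin{itemize}
\item[(a)] $e$ is a background and $m<\ome$;
\item[(b)] $A$ is a nonempty tree, without maximal nodes, of sequences
$\la u_m,\ldots,u_{n-1}\ra$ of $d_e$-objects;
\item[(c)] for all large $n$, the set of immediate successors of every
node $\la u_m,\ldots,u_{n-1}\ra$ of $A$ belongs to $W_n(d_e)$.
\end{itemize}
We let $(e',m',A')\le(e,m,A)$ if there is $\vec u\in A$ of length $m'-m$
such that $e'\supseteq e*\vec u$, and
$\vec u\cat(\vec v\rest d_e)\in A$ for all $\vec v\in A'$. The
restriction is taken in each coordinate.

\medskip
By 2.4, $\R\in M[\bar G]$. We analyze it in the larger model $V[G]$, where
the measures themselves are available.

Call a condition {\it exact} if (c) holds for all $n\ge m$. Passing to a
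long enough node shows that exact conditions are dense. Fewer than $\kap$
exact conditions with the same $m$ and pairwise compatible backgrounds
have a common exact extension with that $m$. To get it, take the union of
the backgrounds, pull the trees back and intersect them.

\head{Lemma 2.6.}{\sl Over $V[G]$, the forcing $\R$ adds no bounded
subsets of $\kap$ and preserves all cardinals.}

\head{Proof.}
Work in $V[G]$, where $2^\kap=\kap^+$. By the $\Delta$-system lemma, among
any $\kap^{++}$ exact conditions there are two with the same $m$ and
compatible backgrounds. So $\R$ satisfies the $\kap^{++}$-c.c.

Let $(e,m,A)$ be exact. Take $Y\prec H(\chi)$ of size $\kap$, closed under
sequences of length $<\kap$, with $\kap\subseteq Y$. Let $Y$ contain this
condition, the function $(n,d)\mapsto W_n(d)$ and the names under
consideration. Build an increasing $\kap$-sequence of backgrounds in $Y$
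which starts with $e$ and meets every dense open set of backgrounds in
$Y$. Let $e^*$ be its union. Then $d^*=d_{e^*}$ is $Y\cap\lam$, and all
$d^*$-objects belong to $Y$.

\head{Claim 2.7.}Let $O\in Y$ be an open subset of $\R$, and let
$\vec u=\la u_m,\ldots,u_{n-1}\ra$ be a sequence of $d^*$-objects. Suppose
that $O$ contains an exact $(e',n,B')$ with $e'\supseteq e^**\vec u$. Then
$O\cap Y$ contains an exact $(b*\vec u,n,B)$ with $b\subseteq e^*$.

\head{Proof.}
Consider the backgrounds $b$ such that $\vec u$ consists of $d_b$-objects
and one of the following holds: $O$ contains an exact $(b*\vec u,n,B)$, or
$O$ contains no exact $(b',n,B)$ with $b'\supseteq b*\vec u$. They form a
dense open set, because every extension of $b*\vec u$ has the form
$b''*\vec u$ with $b''\supseteq b$. This set is in $Y$, so it has a member
$b\in Y$ with $b\subseteq e^*$. The existence of $(e',n,B')$ excludes the
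second alternative for $b$.
\hfill$\square$ of the claim.

\medskip
Let $A^*$ be the pullback of $A$ to $d^*$-objects. By the claim, if
$O\in Y$ is dense and open, then every exact member of $O$ below
$(e^*,m,A^*)$ is compatible with a member of $O\cap Y$. So $(e^*,m,A^*)$
is $(Y,\R)$-generic. It follows that $\kap^+$ is preserved.

Now let $\varphi\in Y$ be a statement of the forcing language. Call
$\vec u=\la u_m,\ldots,u_{n-1}\ra$ {\it positive} if some exact
$(e^**\vec u,n,B)$ forces $\varphi$. Call it {\it negative} if some such
condition forces $\neg\varphi$, and {\it neutral} otherwise. If
$\vec u\cat u$ is positive for $W_n(d^*)$-almost all $u$, then joining the
trees shows that $\vec u$ is positive. The same holds for negative.

Suppose the empty sequence is neutral. Then $A^*$ has a subtree $A'$ of
neutral nodes such that $(e^*,m,A')$ is exact. Take an exact extension of
this condition which decides $\varphi$, and let $\vec u\in A'$ witness the
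extension. Apply the claim to the set of conditions deciding $\varphi$. It
shows that $\vec u$ is not neutral, a contradiction.

So every statement is decided by an exact extension of $(e,m,A)$ with the
same $m$. Since we can take lower bounds of fewer than $\kap$ such
extensions, no bounded subset of $\kap$ is added. In particular, all
cardinals $\le\kap$ are preserved.\eop

\head{Proof of Theorem 1.}
Let $J\subseteq\R$ be generic over $V[G]$. Then $M[\bar G][J]$ is a set
generic extension of $M$, and it is contained in $V[G][J]$. By 1.5, 1.6
and 2.6, the latter model has the same bounded subsets of $\kap$ and the
same cardinals up to $\lam$ as $V$. So does $M$, since
$H(\lam)\subseteq M$. Hence so does $M[\bar G][J]$.

For $\ell<\lam$ and $n<\ome$ put $x_\ell(n)=e(\ell,n)$, where
$(e,m,A)\in J$, $\ell\in d_e$ and $n<m$. The sequence
$\la x_\ell\mid\ell<\lam\ra$ of functions from $\ome$ to $\kap$ belongs to
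$M[\bar G][J]$.

Take the labels $\ell_\alp$ given by (2). If $\alp<\bet$ and
$\ell_\alp,\ell_\bet\in d$, then $u(\ell_\alp)<u(\ell_\bet)$ for
$W_n(d)$-almost all $u$. If $\alp<\kap$, then $u(\ell_\alp)=\alp$ for
almost all $u$. By density, $\la x_{\ell_\alp}\mid\alp<\lam\ra$ is
increasing modulo finite, and $x_{\ell_\alp}$ is eventually $\alp$ when
$\alp<\kap$. So $x_{\ell_\kap}$ is cofinal in $\kap$. Also,
$\{x_\ell\mid\ell<\lam\}$ has size $\lam$ in $V[G][J]$, and therefore in
$M[\bar G][J]$.\eop

\head{Proof of Theorem 2.}
Let $\kap$ be the least cardinal above $\xi$ which carries an extender of
length $\lam=\kap^{+\xi+1}$. Among the $(\kap,\lam)$-extenders $E$ with
$H(\lam)\subseteq\Ult(V,E)$, choose one with $j_E(\kap)$ least. Let
$M=\Ult(V,E)$. As $\cf\lam>\kap$, the model $M$ is closed under
$\kap$-sequences.

In $M$, the cardinal $\kap$ carries no extender of length $\lam$. For such
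an extender $E'\in M$ would also be one in $V$, with
$j_{E'}(\kap)<((2^\lam)^+)^M<j_E(\kap)$. No $\alp\in(\xi,\kap)$ carries an
extender of length $\alp^{+\xi+1}$ in $M$ either, since
$V_\kap\subseteq M$. Thus (i) and (ii) fail in $M$.

Apply Theorem 1 to $M$. The extension has the same $V_\kap$ as $V$, so GCH
holds in it below $\kap$. By elementarity $M$ satisfies $V=K$, so $M$ is
the core model of the extension.\eop

\head{Proof of Theorem 3.}
Apply Theorem 1 with $\xi=\ome_1$ and $M=N$. The cardinal $j(\kap)$ is
inaccessible in $N$, and $\Q*\dot\R$ has rank below it. So
$V^N_{j(\kap)}$ is a set model of ZFC in which some condition forces the
required statement.\eop

\section{Final Remarks and Questions}

Our models satisfy full GCH below $\kap$. So they satisfy every form of
the Singular Cardinal Hypothesis or of the Shelah Strong Hypothesis that
[Git1] assumes below $\kap$. Extenders of the core model do not overlap,
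and $o^M(\kap)=\lam$ in Theorem 2. Since $\xi<\kap$, there is also no
measurable of $M$ between $\kap$ and $\kap^{+|\xi|^+}$. The table below
shows how the summary in [Git1, Section 3] is affected.

\begin{center}
{\small
\begin{tabular}{|l|l|l|}
\hline
Gap $\xi<\kap$ & Strength given in [Git1] & Present status\\
\hline
a cardinal of uncountable cofinality & (i) or (ii) & not necessary\\
\hline
$\del^\ell$, for such a cardinal $\del$ and $1<\ell<\ome$
 & (i) or (ii) & not necessary\\
\hline
any other nonzero member of Kinds & (i) or (ii) & not necessary\\
\hline
\end{tabular}}
\end{center}

The entries of that summary whose hypothesis has the form ``for every $n$,
unboundedly many $\alp$ satisfy \dots'' are not contradicted.

Nothing here conflicts with the pcf arguments of [Git1]. The difficulty
appears to be in the last step of the proof of its Theorem 1.1. That proof
produces a block of indiscernibles containing $\xi+1$ regular cardinals.
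These correspond to cardinals of an ultrapower, which need not compute
$\kap^{+\xi+1}$ correctly.

\head{Question 1.}What is the exact strength of ``$\cf\kap=\ome$, GCH
holds below $\kap$ and $2^\kap\ge\kap^{+\ome_1}$''?

\medskip
Our forcing uses only the types of finite depth. So one may expect an
answer which asks, for each $n$, for an $n$-step approximation to an
extender of length $\alp^{+\ome_1+1}$.

Now let $\kap$ be a strong limit of cofinality $\ome_1$ with
$2^\kap\ge\lam>\kap^+$, where $\lam$ is regular and is not the successor
of a cardinal of cofinality at most $\kap$. The known bounds on the
strength are $o(\kap)=\lam$ and $o(\kap)=\lam+\ome_1$; see [Git-Mit] and
[Git1, Question 4]. The $\ome_1$ additional extenders are used at the
limit points of the cofinal sequence. Theorem 1 removes the need for the
top extender at a single point of cofinality $\ome$. We have not been able
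to do this coherently at $\ome_1$ many points.

\head{Question 2.}Is $o(\kap)=\lam+1$ enough for cofinality $\ome_1$ when
$\lam>\kap^{+\ome_1}$?

\end{document}
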